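\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\begin{document}
\title{On a binomial proof of the harmonic Levinson log log theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a decreasing function with integrable $\log^+\log^+M$. By a theorem of Logunov, the harmonic functions in a cylinder in $\R^n$ that satisfy $|u(x,y)|\le M(|y|)$ are locally uniformly bounded. We deduce this from the mean value property and the binomial formula, without complex analysis or the three balls inequality.
\end{abstract}

\maketitle

\section{Preliminaries.}

Levinson's $\log\log$ theorem \cite{Le} concerns holomorphic functions in a rectangle that obey a bound $|f(x+iy)|\le M(|y|)$, where $M$ may blow up at $0$. It says that these functions form a normal family as soon as $\log\log M$ is integrable. The subject goes back to Carleman \cite{C}. Its history can be found in \cite{Ra}, and the short proof by Domar in \cite{Do,K}; see also \cite{R} for a recent treatment of Domar's theorem.

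Write $\log^+t=\log\max(t,1)$. We give a new proof of the following theorem of Logunov \cite{L}.

\begin{theorem}\label{main}
Let $n\ge2$, $R,H>0$ and $\Omega=\{(x,y)\in\R^{n-1}\times\R: |x|<R,\ |y|<H\}$. Let $M\colon(0,H)\to\R_+$ be decreasing, with
\begin{equation}\label{loglog}
\int_0^H\log^+\log^+M(y)\,dy<+\infty.
\end{equation}
Then for each compact $K\subset\Omega$ there is a constant $C$ such that $\sup_K|u|\le C$ for every harmonic function $u$ in $\Omega$ satisfying $|u(x,y)|\le M(|y|)$ for $y\neq0$.
\end{theorem}

For more regular $M$ this is due to Dyn'kin \cite{Dy}. The proof in \cite{L} averages $u$ over rotations, passes from axially symmetric functions in $\R^{2k+3}$ to $\R^3$ and from $\R^4$ to $\R^2$, and then invokes the holomorphic theorem. The work closest to ours is that of Logunov and Papazov \cite{LP}, who combine Domar's iteration with the three balls inequality, which they quote. Their method covers many elliptic equations. With a deeper inequality, for sets of positive measure, it also dispenses with the monotonicity of $M$, which we do use.

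We keep the iteration of \cite{Do,LP} and obtain the step to be iterated directly. Split the identity operator as $T+D$, where $T$ is a short vertical shift and $D$ is the corresponding difference, and expand $(T+D)^{2k}$. Every term contains $T^k$ or $D^k$. The first factor moves us away from the hyperplane $y=0$, to where $M$ is moderate. The second is small by the gradient estimate. The whole proof occupies Sections \ref{shifts} and \ref{proof}; it is the same in all dimensions, and the only fact about harmonic functions behind it is the mean value property. Section \ref{rough} shows that it also applies to some equations for which the three balls inequality is false.

The ingredients are familiar from other settings. Repeated use of the gradient estimate is the textbook route to analyticity \cite[Section 2.7]{GT}. Identities of the form $1=t^kP(t)+(1-t)^kQ(t)$ appear in the construction of wavelets \cite[Section 6.1]{Da}. Polynomial extrapolation is a known way to propagate smallness; see, for instance, \cite{GM}.

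Throughout, $B(p,r)$ is the \emph{closed} ball with center $p$ and radius $r$, and ``harmonic in $B(p,r)$'' means harmonic in a neighborhood of it. We write $e_n=(0,\dots,0,1)$, $\lambda_1$ for Lebesgue measure on the line, $d$ for Euclidean distance, and $L=65n$.

\section{Shifts and differences.}\label{shifts}

For a step $h>0$ define
$$Tv(p)=v(p+he_n),\qquad Dv=v-Tv.$$
These operators commute and preserve harmonicity, and $T+D$ is the identity.

\begin{lemma}\label{small}
Let $i,j\ge0$ be integers. If $v$ is harmonic in $B=B(p,(i+j)Lh)$, then
$$|T^iD^jv(p)|\le 64^{-j}\max_B|v|.$$
\end{lemma}

\begin{proof}
The mean value property of $\partial_yv$ and the divergence theorem give the usual gradient estimate $|\partial_yv(q)|\le\frac nr\max_{B(q,r)}|v|$. Taking $r=64nh$ and integrating along a vertical segment of length $h$, we get
\begin{equation}\label{step}
|Dv(q)|\le\frac1{64}\max_{B(q,Lh)}|v|
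\end{equation}
whenever $v$ is harmonic in $B(q,Lh)$. Trivially, $|Tv(q)|\le\max_{B(q,Lh)}|v|$. Remove the $i+j$ factors of $T^iD^j$ one at a time using these two inequalities. Each removal enlarges the radius of the ball by $Lh$, and each factor $D$ contributes $1/64$.
\end{proof}

\begin{lemma}\label{square}
Let $k\ge1$ be an integer and $\delta\ge0$. Suppose that $u$ is harmonic in $B=B(p,2L\delta)$ and that $|u|\le2^k$ on $B\cap\{|y|\ge\delta\}$. If $|u(p)|>16^k$, then $\max_B|u|>16^{2k}$.
\end{lemma}

\begin{proof}
The hypotheses are incompatible with $\delta=0$, so $\delta>0$. Reversing the $y$-axis if necessary, we assume that $p$ lies in $\{y\ge0\}$. Take $h=\delta/k$ and write
$$u(p)=(T+D)^{2k}u(p)=\sum_{i+j=2k}\binom{2k}{j}\,T^iD^ju(p).$$
The binomial coefficients add up to $4^k$. Since $|u(p)|>16^k$, there are $i,j$ with $i+j=2k$ and
$$|T^iD^ju(p)|>4^k.$$
If $j\le k$, then $i\ge k$, so the points $p+(i+l)he_n$, $0\le l\le j$, all lie in $B\cap\{y\ge\delta\}$. This gives
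$$|T^iD^ju(p)|\le\sum_{l=0}^j\binom jl\,|u(p+(i+l)he_n)|\le2^j\,2^k\le4^k,$$
a contradiction. Hence $j>k$, and Lemma \ref{small} yields $\max_B|u|>64^k\,4^k=16^{2k}$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{proof}

For $m\ge1$ put $\delta_m=\lambda_1(\{y\in(0,H):M(y)>2^{2^m}\})$. Since $M$ is decreasing and $u$ is continuous,
\begin{equation}\label{outside}
|u|\le2^{2^m}\quad\text{on }\Omega\cap\{|y|\ge\delta_m\}.
\end{equation}
The number of $m\ge1$ with $2^{2^m}<M(y)$ is at most $\log_2^+\log_2^+M(y)$. Integrating in $y$ and using \eqref{loglog}, we see that $\sum_m\delta_m<+\infty$. Choose $N\ge1$ so that
\begin{equation}\label{tail}
\rho:=2L\sum_{m\ge N}\delta_m<d(K,\partial\Omega).
\end{equation}

We claim that $|u|\le16^{2^N}$ on $K$. Suppose that $|u(p_N)|>16^{2^N}$ for some $p_N\in K$. By \eqref{outside}, we may apply Lemma \ref{square} with $k=2^m$ and $\delta=\delta_m$ for $m=N,N+1,\dots$ in turn. It produces points
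$$p_{m+1}\in B(p_m,2L\delta_m)\quad\text{with}\quad|u(p_{m+1})|>16^{2^{m+1}}.$$
Each application is legitimate, because by \eqref{tail} the ball $B(p_m,2L\delta_m)$ lies in $B(p_N,\rho)\subset\Omega$. Thus the continuous function $u$ is unbounded on the compact ball $B(p_N,\rho)$, which is absurd. \qed

\begin{remark}
The bound is explicit: one can take $C=16^{2^N}$ for any $N\ge1$ with $130\,n\sum_{m\ge N}\delta_m<d(K,\partial\Omega)$.
\end{remark}

\begin{remark}
The proof applies to complex-valued $u$. For $n=2$ it therefore gives Levinson's holomorphic theorem for decreasing majorants, with no appeal to the subharmonicity of $\log|f|$.
\end{remark}

\section{Application to equations with measurable coefficients.}\label{rough}

Apart from continuity, we have used only that the equation is linear, that it is invariant under vertical shifts, and that \eqref{step} holds for some $L$. This gives an extension at no extra cost.

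\begin{theorem}\label{measurable}
Let $A=A(x)$ be a bounded measurable real $n\times n$ matrix function that does not depend on $y$ and satisfies $A\xi\cdot\xi\ge|\xi|^2$ for all $\xi\in\R^n$. Then Theorem \ref{main} holds for continuous weak solutions of $\operatorname{div}(A\nabla u)=0$ in place of harmonic functions.
\end{theorem}

\begin{proof}
It is enough to treat real solutions. The operators $T$ and $D$ take solutions to solutions, and reversing the $y$-axis gives an equation of the same kind. By the De Giorgi--Nash estimate \cite[Theorem 8.22]{GT}, there are $C_0,\alpha>0$, depending only on $n$ and $\|A\|_\infty$, such that every solution $v$ in a neighborhood of $B(q,r)$ satisfies
$$\operatorname*{osc}_{B(q,h)}v\le C_0(h/r)^\alpha\max_{B(q,r)}|v|,\qquad 0<h\le r.$$
So \eqref{step} holds for any $L\ge1$ with $C_0L^{-\alpha}\le1/64$. With this $L$, the rest of Sections \ref{shifts} and \ref{proof} is unchanged.
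\end{proof}

\begin{remark}
Miller \cite{M} constructed a uniformly elliptic equation in divergence form in three variables, with H\"older coefficients, that has a nonzero solution vanishing on an open set. Adding a variable $y$ and the term $\partial_y^2u$ turns it, after normalization, into an equation covered by Theorem \ref{measurable} for which the three balls inequality fails. Thus Lemma \ref{square}, which propagates information only in the vertical direction, is available in cases where the inequality used in \cite{LP} is not.
\end{remark}

\end{document}
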